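\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
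\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Point vortex fluctuations for arbitrary initial law]{Fluctuations of the stochastic point vortex model with common noise and arbitrary initial law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the central limit theorem for the stochastic point vortex model with common noise on the torus, for every viscosity and every initial probability measure, including vortex sheets and Dirac masses. The convergence holds for almost every path of the common noise, in $C([0,T];H^{-\alpha})$ for the full range $\alpha>1$. We obtain the optimal rate $N^{-1/2}$, both as a Berry--Esseen bound and as a weak error estimate whose random constant is tight over all times. The main step is a bound on the R\'enyi divergence of the particle law from the tensorized mean field law, uniform in time and in the number of particles.
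\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We consider $N\ge2$ point vortices on $\T^2=\R^2/(2\pi\mathbb Z)^2$ which move according to
\begin{equation}\label{eq:vortex}
\dd X_i=\frac1N\sum_{j\ne i}K(X_i-X_j)\dd t+\sqrt{2\nu}\dd B_i+\sigma(X_i)\circ\dd W .
\end{equation}
Here $\nu>0$, the vector field $\sigma$ is smooth and divergence free, and $K=\nabla^\perp G$ is the Biot--Savart kernel, $G$ being the Green function of $-\Delta$. Near the origin,
\[
K(x)=-\frac1{2\pi}\frac{x^\perp}{|x|^2}+K_0(x),\qquad x^\perp=(x_2,-x_1),
\]
with $K_0$ smooth, and we set $K(0)=0$. The initial positions are i.i.d.\ with law $v_0$. They, the planar Brownian motions $B_i$ and the real Brownian motion $W$ are independent. We write $\PP^W,\E^W$ for probability and expectation given $W$.

The mean field limit of $\mu_N(t)=\frac1N\sum_i\delta_{X_i(t)}$ is described by the stochastic Navier--Stokes equation
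\begin{equation}\label{eq:mean}
\dd v=(\nu\Delta v-u\cdot\nabla v)\dd t-\sigma\cdot\nabla v\circ\dd W,\qquad u=K*v .
\end{equation}
Our subject is the fluctuation process $\eta^N_t=\sqrt N(\mu_N(t)-v_t)$ and its limit, the fluctuation SPDE
\begin{equation}\label{eq:spde}
\dd\eta=\big(\nu\Delta\eta-\nabla\cdot(vK*\eta)-\nabla\cdot(\eta K*v)\big)\dd t-\sigma\cdot\nabla\eta\circ\dd W+\dd\mathcal M .
\end{equation}
Given $W$, the noise $\mathcal M$ is a Gaussian martingale, and $\la\mathcal M_t,\varphi\ra$ has variance $2\nu\int_0^t\la v_s,|\nabla\varphi|^2\ra\dd s$.

Shao and Zhao \cite{SZ25} proved that $\eta^N\to\eta$ in law in $L^2([0,T];H^{-\alpha})\cap C([0,T];H^{-\alpha-2})$, $\alpha>1$, when $\nu=1$, $v_0\in H^3$ and $\inf v_0>0$. These hypotheses exclude vortex patches, vortex sheets and concentrated vortices. The deterministic planar vorticity equation, on the other hand, is well posed for all finite measures \cite{GMO88,GG05}. We show that the central limit theorem needs no hypothesis on $v_0$. The notions of solution are given in Section \ref{ssec:def}.

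\begin{theorem}\label{thm:main}
Let $\nu>0$ and let $v_0$ be any probability measure on $\T^2$. For almost every $W$, equation \eqref{eq:mean} has a unique solution $v$, equation \eqref{eq:spde} has a solution $\eta$ which is unique in law and Gaussian, and under $\PP^W$
\[
\eta^N\longrightarrow\eta\quad\text{in law in }C([0,T];H^{-\alpha}),\qquad\text{for all }T>0,\ \alpha>1 .
\]
In particular, $(W,\eta^N)$ converges in law to $(W,\eta)$.
\end{theorem}

Under the hypotheses of \cite{SZ25}, our processes $\eta^N$ are the ones studied there, so the limits agree. The convergence is also quantitative.

\begin{theorem}\label{thm:rate}
Let $\nu$ and $v_0$ be as in Theorem \ref{thm:main}. The following hold almost surely.
\begin{enumerate}
\item For $t>0$ and nonconstant $\varphi\in C^\infty(\T^2)$ there is $C=C(W,t,\varphi)<\infty$ such that for all $N$
\[
\sup_{a\in\R}\big|\PP^W(\la\eta^N_t,\varphi\ra\le a)-\PP^W(\la\eta_t,\varphi\ra\le a)\big|\le\frac C{\sqrt N}.
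\]
\item Let $\alpha>2$. There are $C(W)<\infty$ and $\Lambda_t(W)$, with $\sup_{t\ge0}\E\Lambda_t<\infty$, such that
\[
\big|\E^W\Theta(\eta^N_t)-\E^W\Theta(\eta_t)\big|\le\frac{C(W)\Lambda_t(W)}{\sqrt N}
\]
for all $N$, all $t\ge0$, and all $\Theta\in C^3(H^{-\alpha})$ whose first three derivatives are bounded by $1$.
\end{enumerate}
If $\sigma=0$, the bound in (2) is $C/\sqrt N$ with $C$ deterministic and independent of $t$.
\end{theorem}

Both theorems rest on the next estimate. Let $F^N_t$ be the law of $(X_1(t),\dots,X_N(t))$ under $\PP^W$. For $q>1$ let $R_q(F|\pi)=\frac1{q-1}\log\int(\mathrm dF/\mathrm d\pi)^q\dd\pi$ be the R\'enyi divergence. It increases with $q$ and dominates the relative entropy $H(F|\pi)$.

\begin{theorem}\label{thm:renyi}
Let $\nu$ and $v_0$ be as in Theorem \ref{thm:main}. For almost every $W$ there is $q>1$ such that
\[
\sup_{t\ge0}\sup_NR_q(F^N_t|v_t^{\otimes N})<\infty,\qquad\lim_{t\to0}\sup_NR_q(F^N_t|v_t^{\otimes N})=0 .
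\]
\end{theorem}

\begin{remark}
The range $\alpha>1$ in Theorem \ref{thm:main} is sharp, since $\delta_x\notin H^{-1}$. So is the rate in Theorem \ref{thm:rate}. Indeed, for uniform $v_0$ the $X_i(t)$ are i.i.d.\ uniform under $\PP^W$. The function $\varphi=\cos x_1+\cos2x_1$ has nonzero third moment, so the Edgeworth expansion gives an error of exact order $N^{-1/2}$ in (1), and in (2) for $\Theta=\sin(c\la\cdot,\varphi\ra)$. We do not claim that $\alpha>2$ is necessary in (2), and we give no moment bounds for $C(W)$.
\end{remark}

\subsection{Related literature}
Without common noise, qualitative propagation of chaos for the vortex model is due to Osada \cite{Osa86} and, for data of finite entropy, to Fournier, Hauray and Mischler \cite{FHM14}. M\'el\'eard \cite{Mel01} treated measure data with a cut-off kernel. Jabin and Wang \cite{JW18} bounded $H(F^N_t|v_t^{\otimes N})$ uniformly in $N$. Their bound was made uniform in time in \cite{GLM24}, extended to the plane in \cite{FW23}, and extended to common noise in \cite{SZ24}. These entropy estimates require a regular positive density. Wang, Zhao and Zhu \cite{WZZ23} deduced Gaussian fluctuations from the entropy bound. Their method was adapted to common noise in \cite{SZ25} and, for bounded kernels, in \cite{Nik25}.

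The closest quantitative result is that of Cecchin and Nikolaev \cite{CN25}. For $\sigma=0$, regular data and a finite horizon, they bound the weak error for $C^2$ functionals on $H^{-\alpha}$, $\alpha>5$, by $N^{-1/2}$ plus the initial error. They leave open the inclusion of common noise and uniformity in time. Theorem \ref{thm:rate} addresses both for the vortex model, and uses the third derivative only for the initial error. Gaussian approximation for smooth finite-dimensional tests was obtained for singular kinetic systems in \cite{HZZ26} and for Coulomb and Riesz gradient flows in \cite{WZ26}; see also \cite{DGR26}. For smooth interactions, a rate uniform in time is in \cite{BD24}. For chaos in $\chi^2$ or R\'enyi divergence in other settings, see \cite{HR25,Zha26,WZ26}. We know of no earlier fluctuation theorem for \eqref{eq:vortex} with general measure data, even for $\sigma=0$.

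\subsection{Outline of proof and difficulties}
The method of \cite{JW18} gives $H'\le C\|\nabla^2\log v_t\|_\infty(H+1)$. For measure data the coefficient is not integrable at $t=0$. We therefore condition on the initial positions, which we call labels. The law of a limit particle with a given label satisfies a logarithmic Sobolev inequality with constant $Ct$. The dissipation then yields a damping term $-cH/t$, and it suffices to bound the interaction by a small multiple of the dissipation plus $\eps(H+1)/t$.

To do so we split $K$ at distance $\kappa\sqrt t$. The near part is small for small $\kappa$. We estimate it with one-particle projections, a device from Pickl's counting method for Bose gases \cite{Pic11}. The far part is small as $t\to0$. Two particles with different labels are then far apart on the scale $\sqrt t$. Two particles with the same label start from an atom, whose profile is asymptotically the Oseen vortex \cite{GW05}, and their contribution cancels because $x^\perp\cdot x=0$. The separate role of the atoms is familiar from \cite{GG05}.

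We identify the limit through a backward equation, as in \cite{WZZ23}, and obtain rates by a Gaussian comparison of the kind used in \cite{HZZ26,WZ26}. The new point there is the control of the backward equation down to $t=0$.

\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} contains the definitions and tools. Section \ref{sec:uniform} proves Theorem \ref{thm:renyi} and tightness. Sections \ref{sec:wp} and \ref{sec:rate} prove Theorems \ref{thm:main} and \ref{thm:rate}.

\subsubsection*{Notation}
The path $W$ is fixed outside a null set. Constants $c,C>0$ may depend on $\nu,\sigma,v_0,W$ and on fixed exponents. They do not depend on $N$, on times or on labels unless indicated. On the torus, $|x|$ is the distance to $0$. We set $|w|_\beta=\inf_{c\in\R}\|w-c\|_{C^\beta}$, so that $|w|_1\asymp\|\nabla w\|_\infty$, and $\Ent_\pi(f)=\int f\log(f/\int f\dd\pi)\dd\pi$. The \emph{entropy inequality} is $\int V\dd F\le H(F|\pi)+\log\int e^V\dd\pi$.

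\section{Preliminaries}\label{sec:prelim}

\subsection{The moving frame}
Let $\Phi_t$ be the flow of $\sigma$ at time $W_t$. It preserves area, and we let it act on $\T^{2N}$ coordinatewise. Put $\tilde w_t=w_t\circ\Phi_t$ and
\[
\D w=(\partial_t\tilde w)\circ\Phi_t^{-1}.
\]
Then $\D$ obeys the chain rule and $\frac{\mathrm d}{\mathrm dt}\int w=\int\D w$. We call $w$ \emph{regular} on a time interval if $w$, $\D w$ and all their space derivatives are continuous there. The change of variables $\Phi_t^{-1}$ removes the common noise from \eqref{eq:vortex}--\eqref{eq:spde}. The conditional density of a diffusion with divergence free drift $b$ and the noises of \eqref{eq:vortex} thus solves
\begin{equation}\label{eq:lin}
\D w=\nu\Delta w-b\cdot\nabla w,\quad\text{that is,}\quad\partial_t\tilde w=\nu\dv(EE^T\nabla\tilde w)-\hat b\cdot\nabla\tilde w .
\end{equation}
Here $E=(\nabla\Phi_t)^{-1}$ has divergence free columns and $\hat b=E\,(b\circ\Phi_t)$. If $b=\nabla^\perp h$, then $\hat b=\nabla^\perp\tilde h$.

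We use the following theorem of Qian and Xi \cite[Section 2]{QX19}, which extends \cite{Osa87}. Let $a(t,x)$ be symmetric, bounded and uniformly elliptic on $\R^d$, and let $a'(t,x)$ be skew-symmetric and in $L^\infty_t\mathrm{BMO}_x$. Then the fundamental solution of $\partial_t-\dv((a+a')\nabla)$ satisfies two-sided Gaussian bounds and Nash's H\"older estimate. The constants depend only on $d$, the ellipticity and the BMO norm.

Now $G\in\mathrm{BMO}$, and BMO is stable under averaging, adding variables and bi-Lipschitz maps. After periodization we obtain the next lemma, in which $K_n$ is the convolution of $K$ with a radial mollifier supported in $\{|x|\le1/n\}$.

\begin{lemma}\label{lem:gauss}
Let either $d=2$ and $b_t=K*m_t$ with regular probability densities $m_t$, or $d=2N$ and $b_i=\frac1N\sum_{j\ne i}K_n(x_i-x_j)$. For $s<t\le T$ and $\delta=|\Phi_t^{-1}x-\Phi_s^{-1}y|$, the fundamental solution of \eqref{eq:lin} satisfies
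\[
c(t-s)^{-d/2}e^{-C\delta^2/(t-s)}\le\Gamma(s,y;t,x)\le C(t-s)^{-d/2}e^{-c\delta^2/(t-s)} .
\]
In the moving frame, $\Gamma$ is uniformly H\"older continuous when $t-s$ is bounded below. There is $\gamma_0\in(0,\frac12)$ such that solutions of \eqref{eq:lin}, or of its backward adjoint, with datum $w_0$ satisfy $|w|_{2\gamma_0}\le C\tau^{-\gamma_0}|w_0|_0$ after time $\tau$. The constants depend on $d$ and $T$, but not on $m$ or $n$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $w$ be a regular solution of $\D w=\nu\Delta w+f$ on $[s,t]\times\T^2$, with $\tau=t-s\le2$. Suppose that $W$ oscillates by at most $A$ on $[s,t]$, and that $\|f\|_\infty\le A\tau^{-1/2}\|\nabla w\|_\infty$ at each time. Then, for $0\le\beta'\le1\le\beta<2$,
\[
|w_t|_0\le C|w_s|_0,\qquad|w_t|_\beta\le C\tau^{(\beta'-\beta)/2}|w_s|_{\beta'},
\]
with $C=C(A,\beta,\beta',\nu,\sigma)$. The same holds backward in time.
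\end{lemma}

\begin{proof}
Base the moving frame at time $s$. The matrix $EE^T$ is continuous in time and bounded in every $C^k$. By classical parabolic theory, the evolution operator of $\nu\dv(EE^T\nabla)$ over a time $\tau'$ maps $C^{\beta'}$ to $C^\beta$ with norm at most $C(\tau')^{(\beta'-\beta)/2}$, and it preserves constants. Duhamel's formula and the singular Gronwall lemma give $|w_{s+\tau'}|_1\le C(\tau')^{(\beta'-1)/2}|w_s|_{\beta'}$. Inserting this into Duhamel's formula gives both claims.
\end{proof}

\subsection{Definitions of solutions}\label{ssec:def}

\begin{definition}
A solution of \eqref{eq:mean} is a weakly continuous path $(v_t)_{t\ge0}$ of probability measures, starting at $v_0$, which on $(0,\infty)$ has a regular density satisfying $\D v=\nu\Delta v-u\cdot\nabla v$.
\end{definition}

Bounded weak solutions, such as those of \cite{SZ25}, are regular for $t>0$ by the usual parabolic bootstrap. Lemma \ref{lem:gauss} and the maximum principle give, for every solution,
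\begin{equation}\label{eq:vbound}
\|v_t\|_\infty\le\frac C{t\wedge1},\qquad\sup_x\int\frac{v_t(y)}{|x-y|^a}\dd y\le\frac{C_a}{(t\wedge1)^{a/2}}\quad(0<a<2).
\end{equation}
For smooth data, global existence follows from local existence and the maximum principle. For general data we mollify $v_0$ and pass to a subsequential limit, using \eqref{eq:vbound} and the bootstrap. The Gaussian upper bound preserves the initial value. From now on $v$ is any solution. Uniqueness is proved in Corollary \ref{cor:moments}.

Let $\ell_t$ be the largest $\ell\le1$ such that $W$ oscillates by at most $1$ on $[t-\ell,t+\ell]\cap[0,\infty)$. Then $\sup_t\E\ell_t^{-p}<\infty$ for all $p$. For $t\ge2$, the bootstrap on $[t-\ell_t,t]$ gives $\|v_t\|_{H^8}\le C\ell_t^{-m}$ with an absolute exponent $m$. The energy estimate gives $\|v_t-\bar v\|_{L^2}\le Ce^{-\nu t}$, where $\bar v=(2\pi)^{-2}$. By interpolation, $\|v_t-\bar v\|_{C^2}\le C\ell_t^{-m/2}e^{-\nu t/2}$. Moreover $\inf v_t$ is positive for $t>0$ and nondecreasing. Since $\int_0^\infty\ell_t^{-m}e^{-\nu t/2}\dd t<\infty$ almost surely,
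\begin{equation}\label{eq:decay}
\int_s^\infty\big(\|\nabla v_t\|_\infty+\|\nabla^2\log v_t\|_\infty\big)\dd t<\infty\qquad\text{for every }s>0 .
\end{equation}

If $v_0$ has atoms, several particles may start at the same point. The next lemma defines \eqref{eq:vortex} in that case too. Note that $K_n=K$ for $|x|\ge1/n$, that $|K_n|\le C/|x|$, and that $\|K_n-K\|_{L^1}\le C/n$.

\begin{lemma}\label{lem:particles}
For almost every $W$, every $N$ and every starting point in $\T^{2N}$, the conditional laws of \eqref{eq:vortex} with kernel $K_n$ converge weakly on path space as $n\to\infty$. The densities at each positive time converge uniformly. The limit solves the martingale problem of \eqref{eq:vortex} in the moving frame and is continuous in the starting point. For Lebesgue almost every starting point, it is the law of the unique strong solution, which has no collisions.
\end{lemma}

\begin{proof}
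We first use the non-collision argument of \cite{FGP11}. Let $X(0)$ be uniform, and average over $W$ as well. The uniform law is invariant for the regularized system. Let $T_n$ be the first time that two particles are within distance $1/n$. Since $\nabla G\cdot K=0$ and $\sigma$ is smooth, the generator applied to $\sum_{i\ne j}G(x_i-x_j)$ is bounded off the diagonals by the integrable function
\[
C_N\Big(1+\sum_{i,j,l\text{ distinct}}|x_i-x_j|^{-1}|x_i-x_l|^{-1}\Big).
\]
As $G$ is bounded below, It\^o's formula gives $\PP(T_n\le T)\le C_{N,T}/\log n$. All systems with index at least $n$ agree up to $T_n$. This proves the convergence and the last assertion for almost every $W$ and almost every starting point.

By Lemma \ref{lem:gauss}, the laws are tight and the transition densities are equicontinuous, uniformly in $n$. Convergence therefore extends to all starting points, with a continuous limit. For the $n$-th system and $m\le n$, the Gaussian bound gives $\E^W|K_n-K_m|(X_i(s)-X_j(s))\le C_{N,T}\min\{s^{-1/2},(ms)^{-1}\}$. This allows us to pass to the limit in the martingale problem.
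\end{proof}

For a test function $\psi$ define
\begin{gather*}
\cK_\psi(x,y)=\tfrac12K(x-y)\cdot(\nabla\psi(x)-\nabla\psi(y)),\qquad\cB_t\psi(x)=\int K(y-x)\cdot\nabla\psi(y)v_t(y)\dd y,\\
\cL_t\psi=\nu\Delta\psi+u_t\cdot\nabla\psi+\cB_t\psi=\nu\Delta\psi+2\int\cK_\psi(\cdot,y)v_t(y)\dd y .
\end{gather*}
Then $\|\cK_\psi\|_\infty+\|\cL_t\psi\|_\infty\le C\|\nabla^2\psi\|_\infty$.

\begin{definition}\label{def:spde}
Given $W$, a solution of \eqref{eq:spde} is a process $\eta$, continuous in $H^{-\alpha}$ for all $\alpha>1$, with the following properties.
\begin{enumerate}
\item $\eta_0$ is centered Gaussian, and $\la\eta_0,w\ra$ has variance $\Var_{v_0}(w)$.
\item $\sup_{t\le T}\E^W\la\eta_t,w\ra^2\le C_T\|w\|_\infty^2$ for smooth $w$. Thus $\la\eta_t,w\ra$ is defined for continuous $w$.
\item For $\psi$ regular on $[s,T]$ with $s>0$, the process $\la\eta_t,\psi_t\ra-\int_s^t\la\eta_\tau,(\D+\cL_\tau)\psi_\tau\ra\dd\tau$ is a martingale in the filtration of $\eta$, with bracket $2\nu\int_s^t\la v_\tau,|\nabla\psi_\tau|^2\ra\dd\tau$.
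\end{enumerate}
\end{definition}

\subsection{Quadratic statistics}
Let $\rho$ be a probability measure, and let $h$ be a symmetric kernel which vanishes on the diagonal. For points $z_1,\dots,z_N$ with empirical measure $\rho_N$, put
\[
\cQ_N(h)=N\iint h\dd(\rho_N-\rho)^{\otimes2}.
\]
The bounded case of the following lemma is contained in \cite[Theorem 4]{JW18}.

\begin{lemma}\label{lem:quad}
Let the $z_i$ be i.i.d.\ with law $\rho$.
\begin{enumerate}
\item $\|\cQ_N(h)\|_{L^p}\le Cp\|h\|_{L^p(\rho^{\otimes2})}$ for $p\ge2$. Hence $\E\exp(c|\cQ_N(h)|/\|h\|_\infty)\le2$.
\item For all $\lambda,M>0$ there is $\delta=\delta(\lambda,M)>0$ such that $\iint e^{\lambda h^2}\dd\rho^{\otimes2}\le1+\delta$ implies $\sup_N\E e^{M|\cQ_N(h)|}\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar h$ be $h$ centered in each variable. Then $\cQ_N=\cQ'+\cQ''$, where $\cQ'=\frac1N\sum_i\bar h(z_i,z_i)$ and $\cQ''=\frac1N\sum_{i\ne j}\bar h(z_i,z_j)$. Let $\Psi$ be convex and increasing. Since $h(z,z)=0$, Jensen's inequality gives $\E\Psi(|\cQ'|)\le\iint\Psi(3|h|)$. Decoupling \cite[Theorem 3.1.1]{PG99} and symmetrization give
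\[
\E\Psi(|\cQ''|)\le\E\Psi(C|\Xi|),\qquad\Xi=\frac1N\sum_{i\ne j}\epsilon_i\epsilon'_jh(z_i,z'_j),
\]
with independent signs $\epsilon_i,\epsilon_j'$ and an independent copy $z'$ of $z$. Given $z,z'$, we have $\|\Xi\|_{L^p}\le p\sqrt A$, where $A=N^{-2}\sum_{i,j}h(z_i,z'_j)^2$. This proves (1).

For (2), it suffices by convexity to show that $\E e^{2M|\cQ'|}\le3$ and $\E e^{M'|\Xi|}\le3$, where $M'=2CM$. For every fixed $M''$ we have $\iint e^{M''|h|}\to1$ as $\delta\to0$, which handles $\cQ'$. Choose $a>0$ such that the conditional expectation of $e^{M'|\Xi|}$ is at most $2$ on $\{A\le a\}$. For $w\ge0$, averaging over the cyclic shifts $j=i+l$ shows that $\E\exp(\frac1N\sum_{i,j}w(z_i,z_j'))\le(\iint e^w)^N$. By the Cauchy--Schwarz and Markov inequalities,
\[
\E\big[e^{M'|\Xi|};A>a\big]\le\Big(e^{-\lambda a}\iint e^{2M'|h|}\iint e^{\lambda h^2}\Big)^{N/2},
\]
and this is at most $1$ for small $\delta$.
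\end{proof}

\section{Uniform estimates}\label{sec:uniform}

\subsection{Estimates for one particle}
Let $\Gamma$ be the fundamental solution of \eqref{eq:lin} with $b=u$. By Lemma \ref{lem:gauss} and the Chapman--Kolmogorov equation, the limit $p_t(\xi,x)=\lim_{s\to0}\Gamma(s,\Phi_s\xi;t,x)$ exists uniformly in $(\xi,x)$, and $v_t=\int p_t(\xi,\cdot)v_0(\mathrm d\xi)$. We write $z=(\xi,x)$ and
\[
\rho_t(\mathrm dz)=v_0(\mathrm d\xi)p_t(\xi,x)\dd x,\qquad\zeta(z)=\nabla_x\log p_t(\xi,x),\qquad r(z)=\frac{|x-\Phi_t\xi|}{\sqrt t}.
\]
For $0<t\le1$ we have
\begin{equation}\label{eq:p}
\frac cte^{-Cr^2}\le p_t\le\frac Cte^{-cr^2},\qquad\|u_t\|_\infty\le\frac C{\sqrt t},\qquad\|\nabla u_t\|_\infty\le\frac Ct .
\end{equation}
For the last bound, split the singular integral $\nabla K*v_t$ at radius $\sqrt t$, and use \eqref{eq:vbound} together with $|v_t|_{2\gamma_0}\le Ct^{-1-\gamma_0}$.

\begin{lemma}\label{lem:lsi}
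There is $t_0\in(0,1]$ such that for $t\le t_0$, every $\xi$, $p=p_t(\xi,\cdot)$ and smooth $h$,
\begin{gather}
|\zeta|\le C(1+r)/\sqrt t,\label{eq:score}\\
\Ent_p(h^2)\le Ct\|\nabla h\|^2,\label{eq:lsi}\\
\|h\|^2+t\|\zeta h\|^2\le Ct\|\nabla h\|^2\qquad\text{if }\textstyle\int hp=0.\label{eq:poincare}
\end{gather}
The norms are those of $L^2(p)$.
\end{lemma}

\begin{proof}
We work in the moving frame, which changes distances and gradients by bounded factors, and we drop the tildes.

\emph{Step 1: the gradient bound.} Let $\phi_{s,t}$ be the stochastic flow of $\dd Y=\hat u\dd s+\sqrt{2\nu}E\circ\dd B$. It preserves area, and $Z_s=\phi_{s,t}^{-1}(x)$ solves the corresponding backward equation \cite{Kun90}. Hence $p_t(x)=\E^Wp_s(Z_s)$. The matrix $J_s=\nabla_xZ_s$ has determinant one, so $|J_s^{-1}|=|J_s|$. It\^o's formula and \eqref{eq:p} give $\|J_s\|_{L^m}\le C(t/s)^Ce^{Cmt}$, with $C$ independent of $m\ge2$.

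Take $m=2+r^2$, which is at most $C/t$, and let $m'$ be the conjugate exponent. For $0<\theta\le\frac12$ and $s\in[\theta t,t]$, the bounds \eqref{eq:p} give
\begin{equation}\label{eq:holder}
\|J_s\|_{L^{2m}}\le C_\theta,\qquad\|p_{\theta t}(Z_{\theta t})\|_{L^{m'}}\le\|p_{\theta t}\|_\infty^{1/m}p_t(x)^{1-1/m}\le C_\theta\,p_t(x).
\end{equation}
By the Bismut--Elworthy--Li formula \cite{EL94}, $\nabla p_t(x)=\E^W[p_{t/2}(Z_{t/2})M]$, where $M$ is a backward It\^o integral over $[t/2,t]$ with integrand bounded by $C|J_s|/t$. The Burkholder--Davis--Gundy inequality gives $\|M\|_{L^m}\le C\sqrt{m/t}$. H\"older's inequality now gives \eqref{eq:score}.

\emph{Step 2: a defective inequality.} Let $\int h^2p_t=1$ and $P_y=\Gamma(\theta t,y;t,\cdot)$, and put
\[
I=\int\Ent_{P_y}(h^2)\,p_{\theta t}(y)\dd y .
\]
Apply Gross's logarithmic Sobolev inequality on Wiener space \cite{Gro75} to $h(\phi_{\theta t,t}(y))$. With $x=\phi_{\theta t,t}(y)$, its Malliavin derivative at time $s$ is bounded by $C|\nabla h(x)||J_s^{-1}|$. Changing variables from $y$ to $x$ and using \eqref{eq:holder}, we get
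\[
I\le C\int_{\theta t}^t\!\int|\nabla h(x)|^2\,\E^W\big[p_{\theta t}(Z_{\theta t})|J_s|^2\big]\dd x\dd s\le C_\theta t\|\nabla h\|^2 .
\]
Consider the probability measure $\Pi=h(x)^2p_{\theta t}(y)P_y(x)\dd y\dd x$. Let $\Pi^1$ be its $y$-marginal and $\Pi_y$ the conditional law of $x$, and put $H_*=\Ent_{p_t}(h^2)$. Then $I=\int H(\Pi_y|P_y)\dd\Pi^1$, and the chain rule gives $H(\Pi^1|p_{\theta t})=H_*-I\le H_*$. By convexity and the Gaussian bounds,
\[
H_*\le\int H(\Pi_y|p_t)\dd\Pi^1=I+\int\log\frac{P_y(x)}{p_t(x)}\dd\Pi\le I+C+\frac Ct\int\big(|x-y|^2+|y-\xi|^2\big)\dd\Pi .
\]
The entropy inequality bounds the last integral by $Ct(I+1)+C\theta t(H_*+1)$. These constants do not depend on $\theta$. Fixing $\theta$ small gives $H_*\le C(I+1)$. By homogeneity and one more use of the entropy inequality, every $h$ satisfies
\begin{equation}\label{eq:defective}
\Ent_p(h^2)+\|rh\|^2\le Ct\|\nabla h\|^2+C\|h\|^2 .
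\end{equation}

\emph{Step 3: removing the defect.} Let $A$ be the disc with center $\xi$ and radius $R\sqrt t$. Fix $R$ so large that \eqref{eq:defective} gives $\|\one_{A^c}h\|^2\le\frac12\|h\|^2+Ct\|\nabla h\|^2$, and let $R\sqrt{t_0}\le1$. On $A$ we have $p\asymp1/t$. So if $h$ has Lebesgue mean zero on $A$, then $\|\one_Ah\|^2\le Ct\|\nabla h\|^2$. It follows that $\Var_p(h)\le Ct\|\nabla h\|^2$ for all $h$. Together with \eqref{eq:defective} and \eqref{eq:score}, this gives \eqref{eq:poincare}. A defective logarithmic Sobolev inequality and a Poincar\'e inequality imply the tight inequality \eqref{eq:lsi}, by Rothaus's lemma \cite[Proposition 5.1.3]{BGL14}.
\end{proof}

\subsection{Estimates on the interaction}
For $0<\kappa\le1$ and $t\le t_0$, split the kernel as
\[
K=k+K^{>},\qquad k(x)=-\frac1{2\pi}\frac{x^\perp}{|x|^2}\one_{|x|\le\kappa\sqrt t}.
\]
Both parts are odd and divergence free in the sense of distributions, and $|K^>|\le C/(\kappa\sqrt t)$. The constants $c,C$ below do not depend on $\kappa$. Put
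\[
h_t(z,z')=\tfrac t2K^>(x-x')\cdot(\zeta(z)-\zeta(z')).
\]

\begin{lemma}\label{lem:far}
For each $\kappa$ there is $\lambda>0$ such that $\iint e^{\lambda h_t^2}\dd\rho_t^{\otimes2}\to1$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $a$ be an atom of $v_0$, of mass $m$. We first show that for every $R$,
\begin{equation}\label{eq:oseen}
\sup_{x:\,r(a,x)\le R}\sqrt t\,\Big|\zeta(a,x)+\frac{x-\Phi_ta}{2\nu t}\Big|\longrightarrow0\qquad\text{as }t\to0.
\end{equation}
Put $\omega^t(\tau,y)=t\,\tilde p_{t\tau}(a,a+\sqrt t\,y)$. By Lemmas \ref{lem:gauss} and \ref{lem:smooth}, these functions are locally equicontinuous on $(0,\infty)\times\R^2$ and locally bounded in $C^{3/2}$ in $y$. Let $\omega$ be a limit point as $t\to0$. It has mass one and satisfies $\omega\le C\tau^{-1}e^{-c|y|^2/\tau}$.

At time $t\tau$, the remainder $v-mp(a,\cdot)$ is bounded by $C/(t\tau)$. By dominated convergence in the label, its mass within distance $R'\sqrt t$ of $\Phi_{t\tau}a$ tends to $0$, for every $R'$. Its contribution to the rescaled velocity $\sqrt t\,u$ is therefore at most $o(1)+C/R'$ on compact sets, and so vanishes in the limit. Also $\Phi_{t\tau}\to\mathrm{id}$ smoothly.

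Thus $m\omega\in C((0,\infty);L^1\cap L^\infty(\R^2))$ solves the planar vorticity equation with viscosity $\nu$. It is bounded in $L^1$ and tends weakly to $m\delta_0$ as $\tau\to0$. The only such solution is the Oseen vortex, by \cite{GW05} or \cite[Theorem 1.1]{GGL05}. Hence $\omega=(4\pi\nu\tau)^{-1}e^{-|y|^2/4\nu\tau}$. The convergence at $\tau=1$ holds in $C^1_{\rm loc}$, which gives \eqref{eq:oseen}.

By \eqref{eq:score}, $|h_t|\le C\kappa^{-1}(1+r(z)+r(z'))$. In view of \eqref{eq:p}, it is enough to show that for $v_0^{\otimes2}$-almost every $(\xi,\xi')$ and every $R$, we have $h_t\to0$ uniformly on $\{r(z),r(z')\le R\}$. If $\xi\ne\xi'$, then $|h_t|\le C_R\sqrt t/|\xi-\xi'|$ on this set for small $t$. Almost every pair with $\xi=\xi'$ is an atom. For such a pair, \eqref{eq:oseen} and $x^\perp\cdot x=0$ give
\[
h_t=-\frac1{4\nu}K_0(x-x')\cdot(x-x')+o(1)\longrightarrow0 .\qedhere
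\]
\end{proof}

For the near part we use the inequality
\begin{equation}\label{eq:hardy}
\int_{\T^2}\frac{w(y)^2}{|x-y|}\dd y\le C\|w\|_{L^2}\|w\|_{H^1},
\end{equation}
which follows from $\dv(y/|y|)=1/|y|$. Let $p=p_t(\xi,\cdot)$, and let $\|\cdot\|$ be the norm of $L^2(p)$. If $\int hp=0$, then uniformly in $x$
\begin{align}
\int\big(|k(x-y)|+|k*p(x)|\big)h(y)^2p(y)\dd y&\le C\min\big\{\|h\|\|\nabla h\|,\ \sqrt{\kappa t}\,\|\nabla h\|^2\big\},\label{eq:k2}\\
\int|k(x-y)||h(y)|p(y)\dd y&\le C\sqrt\kappa\,\|\nabla h\| .\label{eq:k1}
\end{align}
To see this, note first that
\begin{equation}\label{eq:k0}
|k|*p\le\|k\|_{L^1}\|p\|_\infty\le C\kappa/\sqrt t .
\end{equation}
With \eqref{eq:poincare}, this handles the term $k*p$. Next, $w=h\sqrt p$ satisfies $\|w\|_{H^1}\le C\|\nabla h\|$ and $\|w\|_{L^2}\le C\sqrt t\|\nabla h\|$ by \eqref{eq:poincare}. The first bound in \eqref{eq:k2} is then \eqref{eq:hardy}. The second follows from $\|k\|_{L^{4/3}}\le C\kappa^{1/2}t^{1/4}$ and $\|w\|_{L^8}^2\le C\|w\|_{L^2}^{1/2}\|w\|_{H^1}^{3/2}$. Finally, \eqref{eq:k1} follows from \eqref{eq:k2}, \eqref{eq:k0} and the Cauchy--Schwarz inequality.

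Now fix labels $\boldsymbol\xi=(\xi_1,\dots,\xi_N)$. Write $p^i=p_t(\xi_i,\cdot)$, $\zeta_i=\zeta(\xi_i,x_i)$, $r_i=r(\xi_i,x_i)$, and
\begin{gather*}
\pi=\bigotimes_ip^i,\qquad\cE(g)=\sum_i\int|\nabla_ig|^2\dd\pi,\qquad S=\frac1N\sum_i(1+r_i),\\
U^{\rm near}=\frac1N\sum_{i\ne j}\phi_{ij},\qquad\phi_{ij}=\big(k(x_i-x_j)-k*p^j(x_i)\big)\cdot\zeta_i .
\end{gather*}

\begin{lemma}\label{lem:near}
For $t\le t_0$, $L\ge1$, $\delta>0$ and smooth $g$ with $\int g^2\dd\pi=1$,
\[
\Big|\int U^{\rm near}g^2\dd\pi\Big|\le(\delta+CL\sqrt\kappa)\,\cE(g)+\frac{C\sqrt\kappa}t+\frac{CN}{\delta t}\int_{S>L}S^2g^2\dd\pi .
\]
\end{lemma}

\begin{proof}
Let $P_j$ denote integration in $x_j$ against $p^j$, and let $Q_j=1-P_j$. Norms are taken in $L^2(\pi)$. We have $P_j\phi_{ij}=0$ by definition, and $P_i\phi_{ij}=0$ because $k$ is divergence free. In the expansion
\[
g^2=(P_jg)^2+2(P_iP_jg)(Q_jg)+2(Q_iP_jg)(Q_jg)+(Q_jg)^2
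\]
the first term integrates to zero against $\phi_{ij}$. We estimate the other three.

\emph{Second term.} Fix $j$. Let $\mathsf H$ be the Hilbert space of functions of $x_j$ with $p^j$-mean zero, normed by $\|\nabla h\|_{L^2(p^j)}$. By \eqref{eq:k1}, the functional $h\mapsto P_j(\phi_{ij}h)$ is represented by a vector $a_i(x_i)\in\mathsf H$ of norm at most $C\sqrt\kappa|\zeta_i|$. Hence $\|a_i\|^2\le C\kappa/t$, and $P_ia_i=0$. Put $w=P_jg$. For $i\ne l$, the two cancellations $P_ia_i=P_la_l=0$ give
\[
\int(a_i,a_l)_{\mathsf H}\,P_iw\,P_lw\dd\pi=\int(a_iQ_lP_iw,\ a_lQ_iP_lw)_{\mathsf H}\dd\pi\le\|a_i\|\|a_l\|\|Q_lg\|\|Q_ig\| .
\]
In the inequality we used that $Q_lP_iw$ does not depend on $x_i$, and $Q_iP_lw$ does not depend on $x_l$. By \eqref{eq:poincare}, the right side is at most $C\kappa\|\nabla_lg\|\|\nabla_ig\|$. Adding the terms $i=l$, we find $\|\sum_{i\ne j}a_iP_iw\|^2\le C\kappa N(t^{-1}+\cE(g))$. The total contribution of the second term is therefore at most
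\[
\frac CN\sum_j\sqrt{\kappa N(t^{-1}+\cE(g))}\,\|\nabla_jg\|\le C\sqrt\kappa\,(t^{-1}+\cE(g)).
\]

\emph{Third term.} Use \eqref{eq:k1} in $x_j$ and then \eqref{eq:poincare} in $x_i$:
\[
\Big|\int\phi_{ij}(Q_iP_jg)(Q_jg)\dd\pi\Big|\le C\sqrt\kappa\,\|\zeta_iQ_iP_jg\|\|\nabla_jg\|\le C\sqrt\kappa\,\|\nabla_ig\|\|\nabla_jg\| .
\]
The total contribution is at most $C\sqrt\kappa\,\cE(g)$.

\emph{Fourth term.} The function $S_j=\frac1N\sum_{i\ne j}(1+r_i)\le S$ does not depend on $x_j$. By \eqref{eq:score} and \eqref{eq:k2},
\[
\frac1N\sum_{i\ne j}P_j\big(|\phi_{ij}|(Q_jg)^2\big)\le CS_j\min\Big\{\sqrt\kappa\,P_j|\nabla_jg|^2,\ \big(t^{-1}P_j(g^2)\,P_j|\nabla_jg|^2\big)^{1/2}\Big\}.
\]
Where $S_j\le L$ we use the first bound. Elsewhere we use the second, which is at most $\delta P_j|\nabla_jg|^2+C(\delta t)^{-1}S_j^2P_j(g^2)$. Integrating and summing over $j$ completes the proof.
\end{proof}

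\subsection{Estimates on the R\'enyi divergence}
Let $F=F_t^{n,\boldsymbol\xi}$ be the density of the system with kernel $K_n$ started at $\boldsymbol\xi$, let $b$ be its drift, and put $f=F/\pi$. We first need a rough bound with constants independent of the dimension. Its proof is a weighted energy estimate in the manner of Nash and Davies \cite{Dav89}.

\begin{lemma}\label{lem:apriori}
There is $q\in(1,\frac32]$ such that $\int f^qe^{cNS^2}\dd\pi\le C^N$ for all $t\le1$, $N$, $n$ and $\boldsymbol\xi$.
\end{lemma}

\begin{proof}
Replace each $\delta_{\xi_i}$ by a smooth bump of width $\sqrt\tau$, $\tau\le1$, and put $s=t+\tau$. With $\vartheta(y)=2-\cos y_1-\cos y_2\asymp|y|^2$ and $a>0$, define
\[
\Psi=\frac as\sum_i\vartheta(\Phi_t^{-1}x_i-\xi_i),\qquad w=Fe^\Psi,\qquad A=\int w^2 .
\]
In this proof, norms are taken in $L^2(\mathrm dx)$. We have $\D\Psi=-\Psi/s$ and $|\nabla\Psi|^2\le Ca\Psi/s$, and
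\[
A'=-2\nu\|\nabla w\|^2+2\nu\|w\nabla\Psi\|^2+2\int b\cdot\nabla\Psi\,w^2-\frac2s\int\Psi w^2 .
\]
Apply \eqref{eq:hardy} in $x_j$ to the term $K_n(x_i-x_j)\cdot\nabla_i\Psi$. This bounds the drift integral by
\[
\frac CN\sum_{i\ne j}\|w\nabla_i\Psi\|\big(\|\nabla_jw\|+\|w\|\big)\le C\|w\nabla\Psi\|\big(\|\nabla w\|+\sqrt{NA}\big).
\]
For small $a$, independent of $N$, we obtain $A'\le-\nu\|\nabla w\|^2-s^{-1}\int\Psi w^2+NA$. Next,
\[
A\log A-2\int\Psi w^2\le\int w^2\log\frac{w^2}A\le2\nu s\|\nabla w\|^2+NA\log\frac Cs .
\]
The left inequality is $H(w^2/A\,|\,F)\ge0$. For $N=1$, the right one follows from Jensen's inequality and $\|w\|_{L^4}^4\le C\|w\|^2\|w\|_{H^1}^2$, and it tensorizes.

Thus $y=\log(s^NA)$ satisfies $y'\le-(y-CN)/(2s)$, with $y\le CN$ at $t=0$. Hence $y\le CN$ for all $t\le1$. Letting $\tau\to0$, Fatou's lemma gives
\[
\int F^2e^{c_1\sum_ir_i^2}\dd x\le(C/t)^N
\]
for some $c_1>0$. For $1<q\le\frac32$, H\"older's inequality then yields $\int F^qe^{\frac{c_1}4\sum r_i^2}\dd x\le C^Nt^{N(1-q)}$. By \eqref{eq:p}, $\pi^{1-q}\le C^Nt^{N(q-1)}e^{C(q-1)\sum r_i^2}$. Choose $q$ with $C(q-1)\le c_1/8$, and use $NS^2\le2N+2\sum r_i^2$.
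\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renyi}]
\emph{Step 1: a differential inequality for fixed labels.} Take $q$ from Lemma \ref{lem:apriori}, and put $\cR=R_q(F|\pi)$ and $g^2=f^q/\int f^q\dd\pi$. Then $g^2\le f^q$ and $\cR\le CN$. Both drifts are divergence free, so integration by parts gives
\begin{equation}\label{eq:dR}
\cR'=-\frac{4\nu}q\cE(g)-\int\sum_i(b_i-u(x_i))\cdot\zeta_i\,g^2\dd\pi .
\end{equation}
Also $\Ent_\pi(g^2)\ge\int g^2\log f\dd\pi=\frac1q\big(\Ent_\pi(g^2)+(q-1)\cR\big)$. Together with the tensorized form of \eqref{eq:lsi}, this gives $c_0>0$ such that
\begin{equation}\label{eq:damp}
\cR\le\Ent_\pi(g^2)\le\frac{\nu t}{2c_0}\cE(g),\qquad t\le t_0 .
\end{equation}

Replace $K_n$ by $K$ in the last term of \eqref{eq:dR}. For fixed $N$ and $t$ bounded away from $0$, the functions $F$, $1/\pi$ and $\zeta_i$ are bounded uniformly in $n$. The error $o_n(1)$ therefore tends to zero uniformly on such time intervals. After this replacement, the sum in \eqref{eq:dR} equals
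\[
\frac1t\cQ_N(h_t)+U^{\rm near}+\sum_ie_i(x_i)\cdot\zeta_i,\qquad e_i=\frac1N\sum_{j\ne i}k*p^j-k*v_t .
\]
Here $\cQ_N$ is formed with $\rho_t$ and $z_i=(\xi_i,x_i)$. To identify the first term, note that $\int h_t(z,z')\rho_t(\mathrm dz')=\frac t2K^>*v_t(x)\cdot\zeta(z)$ and that this function has mean zero, because $K^>$ is divergence free.

Put $\delta=\nu/4$. Since $e_i$ is divergence free,
\[
\Big|\sum_i\int e_i\cdot\zeta_i\,g^2\dd\pi\Big|=2\Big|\sum_i\int g\,e_i\cdot\nabla_ig\dd\pi\Big|\le\delta\cE(g)+\frac1\delta\int\sum_i|e_i(x_i)|^2g^2\dd\pi .
\]
Under $\rho_t^{\otimes N}$ and given $z_i$, the vectors $k*p^j(x_i)$, $j\ne i$, are i.i.d.\ with mean $k*v_t(x_i)$. They are bounded by $C\kappa/\sqrt t$, by \eqref{eq:k0}. Hoeffding's inequality, followed by Jensen's inequality over $i$, gives
\begin{equation}\label{eq:label}
\int\exp\Big(\frac{ct}{\kappa^2}\sum_i|e_i(x_i)|^2\Big)\dd\rho_t^{\otimes N}\le3 .
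\end{equation}

Let $0<\eps\le c_0$, and define
\[
V=\frac{|\cQ_N(h_t)|}t+\frac1\delta\sum_i|e_i(x_i)|^2,\qquad\mathcal Z_t(\boldsymbol\xi)=\int e^{tV/\eps}\dd\pi .
\]
We choose the parameters in the following order, independently of $N$.
\begin{itemize}
\item By Lemma \ref{lem:apriori}, $N\int_{S>L}S^2g^2\dd\pi\le C^Ne^{-cNL^2}$. Choose $L$ so that the last term in Lemma \ref{lem:near} is at most $\eps/t$.
\item Choose $\kappa$ so that $CL\sqrt\kappa\le\nu/2$ and $C\sqrt\kappa\le\eps$ in Lemma \ref{lem:near}, and $2/(\delta\eps)\le c/\kappa^2$ in \eqref{eq:label}.
\item By Lemmas \ref{lem:far} and \ref{lem:quad}(2), choose $t_\eps\le t_0$ so that $\int e^{2|\cQ_N(h_t)|/\eps}\dd\rho_t^{\otimes N}\le3$ for $t\le t_\eps$.
\end{itemize}
Then $\int\mathcal Z_t\dd v_0^{\otimes N}\le3$ for $t\le t_\eps$, by the Cauchy--Schwarz inequality. The entropy inequality gives $\int Vg^2\dd\pi\le\frac\eps t(\Ent_\pi(g^2)+\log\mathcal Z_t)$. Using $4\nu/q\ge2\nu$ and \eqref{eq:damp}, we conclude that
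\begin{align*}
\cR'&\le-\nu\cE(g)+\frac\eps t\big(\Ent_\pi(g^2)+2+\log\mathcal Z_t\big)+o_n(1)\\
&\le-\frac{c_0}t\cR+\frac\eps t(2+\log\mathcal Z_t)+o_n(1).
\end{align*}

\emph{Step 2: small times.} Integrate from $s_0>0$ to $t\le t_\eps$, let $n\to\infty$, and then let $s_0\to0$. The initial term is at most $(s_0/t)^{c_0}CN$ and disappears. For the system with kernel $K$ we obtain
\[
\cR_t(\boldsymbol\xi)\le\frac\eps{c_0}\int_0^t\big(2+\log\mathcal Z_s(\boldsymbol\xi)\big)\,c_0\Big(\frac st\Big)^{c_0}\frac{\mathrm ds}s .
\]
The weight in $s$ is a probability measure, and $(q-1)\eps/c_0\le1$. Jensen's inequality gives
\[
\int e^{(q-1)\cR_t}\dd v_0^{\otimes N}\le(3e^2)^{(q-1)\eps/c_0}.
\]
The averages of $F$ and $\pi$ over the labels are $F_t^N$ and $v_t^{\otimes N}$, and the function $(x,y)\mapsto x^qy^{1-q}$ is convex. Therefore
\[
\sup_NR_q(F^N_t|v_t^{\otimes N})\le4\eps/c_0\qquad\text{for }t\le t_\eps .
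\]

\emph{Step 3: large times.} Let $t_1$ be the time $t_\eps$ for $\eps=c_0$. We now forget the labels, and combine the argument of \cite{JW18} with a varying exponent as in \cite{Gro75}. Let $\pi=v_t^{\otimes N}$, $f=F^N_t/\pi$, and $g^2=f^{q(t)}/\int f^{q(t)}\dd\pi$. The regularization is removed as before, so we omit it.

In \eqref{eq:dR}, $\zeta_i$ becomes $\nabla\log v_t(x_i)$ and the sum becomes $\cQ_N(\cK_{\log v_t})$, formed with $v_t$. By Lemma \ref{lem:quad}(1) and the entropy inequality,
\[
\int|\cQ_N(\cK_{\log v_t})|g^2\dd\pi\le A_t\big(\Ent_\pi(g^2)+1\big),\qquad A_t=C\|\nabla^2\log v_t\|_\infty .
\]
With $\lambda=1-1/q(t)$, it follows that
\[
\frac{\mathrm d}{\mathrm dt}\log\|f\|_{L^{q(t)}(\pi)}\le(\lambda'+\lambda A_t)\Ent_\pi(g^2)+\lambda A_t .
\]
Choose $\lambda'=-A_t\lambda$ and $q(t_1)=q$. Then the logarithm increases by at most $1$ after time $t_1$. By \eqref{eq:decay}, $q(\infty)>1$. The theorem holds with this exponent.
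\end{proof}

\subsection{Tightness}
Write $\cQ^N_t(\psi)=N\iint\cK_\psi\dd(\mu_N(t)-v_t)^{\otimes2}$. For regular $\psi$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\dd\la\eta^N_t,\psi_t\ra=\la\eta_t^N,(\D+\cL_t)\psi_t\ra\dd t+N^{-1/2}\cQ^N_t(\psi_t)\dd t+\dd M_t^{N,\psi},
\end{equation}
where $M^{N,\psi}$ is a continuous $\PP^W$-martingale with bracket $2\nu\int\la\mu_N,|\nabla\psi|^2\ra\dd t$.

\begin{corollary}\label{cor:moments}
The solution $v$ is unique. There is $\beta\in(1,2)$ such that for all $t>0$ and $p\ge2$, with norms taken under $\PP^W$,
\begin{gather}
\|\la\eta_t^N,w\ra\|_{L^p}\le C_p\|w\|_\infty,\qquad\|\cQ_t^N(\psi)\|_{L^p}\le C_p\|\nabla^2\psi\|_\infty,\label{eq:mom}\\
\|\cQ^N_t(\psi)\|_{L^2}\le C(t\wedge1)^{\beta/2-1}|\psi|_\beta .\label{eq:mom2}
\end{gather}
\end{corollary}

\begin{proof}
Let $q'$ be conjugate to the exponent of Theorem \ref{thm:renyi}. By H\"older's inequality, the $L^p(F_t^N)$ norm is at most $C$ times the $L^{pq'}(v_t^{\otimes N})$ norm. So \eqref{eq:mom} follows from Hoeffding's inequality and Lemma \ref{lem:quad}(1). For \eqref{eq:mom2}, choose $\beta$ with $(2-\beta)q'<1$, and use $|\cK_\psi(x,y)|\le C|\psi|_\beta|x-y|^{\beta-2}$ and \eqref{eq:vbound}. Finally, \eqref{eq:mom} holds for every solution $v$, so every solution equals $\lim_N\E^W\mu_N$. This also shows that $v$ is adapted to $W$.
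\end{proof}

\begin{lemma}\label{lem:tight}
Under $\PP^W$, the sequence $(\eta^N)$ is tight in $C([0,T];H^{-\alpha})$ for every $\alpha>1$.
\end{lemma}

\begin{proof}
Let $\tilde\eta^N_t$ be the image of $\eta_t^N$ under $\Phi_t^{-1}$. For $l\in\mathbb Z^2$, apply \eqref{eq:ito} to $\psi_t=e^{il\cdot\Phi_t^{-1}}$, for which $\D\psi=0$. By \eqref{eq:mom} and the Burkholder--Davis--Gundy inequality, for $s,t\in[0,T]$ and $0<\theta<1$,
\[
\|\la\tilde\eta_t^N-\tilde\eta_s^N,e^{il\cdot x}\ra\|_{L^p}\le C_{p,T}\min\{1,|l|^2|t-s|^{1/2}\}\le C_{p,T}|l|^{2\theta}|t-s|^{\theta/2}.
\]
Choose $1+2\theta<\alpha'<\alpha$. Minkowski's inequality gives $\E^W\|\tilde\eta^N_t-\tilde\eta_s^N\|^p_{H^{-\alpha'}}\le C_{p,T}|t-s|^{p\theta/2}$, and also $\E^W\|\eta^N_0\|_{H^{-\alpha'}}^2\le C$. Kolmogorov's criterion with large $p$ shows that $(\tilde\eta^N)$ is tight in $C([0,T];H^{-\alpha})$. Transport by $(\Phi_t)$ is a continuous map of this space.
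\end{proof}

\section{Well-posedness of the fluctuation SPDE}\label{sec:wp}

\subsection{The backward equation}
For $t>0$ and smooth $\varphi$, let $\psi$ be the regular solution on $(0,t]$ of the linear equation
\begin{equation}\label{eq:back}
(\D+\cL_s)\psi_s=0,\qquad\psi_t=\varphi .
\end{equation}

\begin{proposition}\label{prop:back}
There is $\gamma>0$ such that for $0<\eps\le1\le\beta<2$ and all $0<s<t$,
\[
|\psi_s|_\beta\le C|\varphi|_\eps\,m_\beta(s,t),\qquad m_\beta(s,t)=\frac{(t-s)^{(\eps-\beta)/2}}{\ell_s(1+t-s)^2}+\frac{\one_{s\le1}}{s^{\beta/2}}\Big(\frac s{t\wedge1}\Big)^\gamma .
\]
As $s\to0$, $\psi_s$ converges uniformly to a continuous function $\psi_0$ with $|\psi_0|_0\le C|\varphi|_\eps$.
\end{proposition}

\begin{proof}
Normalize $|\varphi|_\eps\le1$. Let $t_*\le t_0$ be the time chosen in Step 2, which does not depend on $t$ or $\varphi$, and put $t_1=\min\{t/2,t_*\}$. By \eqref{eq:vbound},
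\[
\|u_s\cdot\nabla\psi\|_\infty+\|\cB_s\psi\|_\infty\le C(s\wedge1)^{-1/2}\|\nabla\psi\|_\infty .
\]

\emph{Step 1: times $s\ge t_1/3$.} We show that $|\psi_s|_0\le C$, and that $|\psi_s|_\beta$ is bounded by $C$ times the first term of $m_\beta$. If $t\le2$, this is Lemma \ref{lem:smooth} on $[s,t]$. Let $t>2$. Integration by parts shows that $\cB_s$ has norm at most $C\|\nabla v_s\|_\infty$ on $L^2$ and on $L^\infty$, and it annihilates constants. By \eqref{eq:decay}, the maximum principle and the energy estimate,
\[
|\psi_s|_0\le C,\qquad\inf_{c\in\R}\|\psi_s-c\|_{L^2}\le Ce^{-\nu(t-s)} .
\]
If $t-s\le\ell_s$, apply Lemma \ref{lem:smooth} on $[s,t]$. Otherwise apply it on $[s,s+\ell_s]$ to get $|\psi_s|_{\beta''}\le C/\ell_s$ for some $\beta''\in(\beta,2)$. Interpolation then gives $|\psi_s|_\beta\le C\ell_s^{-1}e^{-c(t-s)}$.

\emph{Step 2: decay of the conditional variance.} Put $\psi^\circ(z)=\psi_s(x)-\int\psi_s\,p_s(\xi,\cdot)$, and
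\[
V(s)=\int(\psi^\circ)^2\dd\rho_s,\qquad I(s)=\int|\nabla\psi_s|^2v_s .
\]
By \eqref{eq:poincare}, $V\le CsI$ for $s\le t_0$. Differentiating, and integrating by parts in $\cB_s$, we find
\[
V'=2\nu I-2\int\psi^\circ\,\cB_s\psi\dd\rho_s=2\nu I+2\iint K(x'-x)\cdot\zeta(z')\,\psi^\circ(z)\psi^\circ(z')\dd\rho_s^{\otimes2}.
\]
Split $K=k+K^>$. By \eqref{eq:k1} in $x$ and \eqref{eq:poincare} in $x'$, the part with $k$ is at most $C\sqrt\kappa\,I$ in absolute value. The part with $K^>$ equals $\frac2s\iint h_s\,\psi^\circ\otimes\psi^\circ\dd\rho_s^{\otimes2}$, which is at most $C\|h_s\|_{L^2(\rho_s^{\otimes2})}I$ in absolute value.

Choose $\kappa$ small, and then $t_*$ by Lemma \ref{lem:far}, so that $V'\ge\nu I$ for $s\le t_*$. Choose $\gamma\in(0,\gamma_0)$ so that $\nu I\ge4\gamma V/s$. Since $V(t_1)\le C$, we obtain
\begin{equation}\label{eq:var}
\nu\int_0^sI(\tau)\dd\tau\le V(s)\le C(s/t_1)^{4\gamma},\qquad s\le t_1 .
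\end{equation}

\emph{Step 3: the uniform bound.} Put
\[
a(s)=(t_1/s)^\gamma\sqrt s\,\|\nabla\psi_s\|_\infty,\qquad e(s)=(t_1/s)^\gamma\sqrt{sI(s)} .
\]
By \eqref{eq:var} and dyadic summation, $\int_0^{t_1}e^2\dd s/s\le C$. By H\"older's inequality and \eqref{eq:vbound},
\begin{equation}\label{eq:B}
\|\cB_s\psi_s\|_\infty\le\frac C{\sqrt s}\|\nabla\psi_s\|_{L^4(v_s)}\le\frac Cs\Big(\frac s{t_1}\Big)^\gamma\sqrt{a(s)e(s)} .
\end{equation}
Let $\cT_{s,\tau}w(y)=\int\Gamma(s,y;\tau,x)w(x)\dd x$. For $0<s<\tau\le1$,
\[
\sqrt s\,\|\nabla\cT_{s,\tau}w\|_\infty\le C(s/\tau)^{\gamma_0}(1-s/\tau)^{-1/2}|w|_0 .
\]
For $\tau\le3s$ this is Lemma \ref{lem:smooth}. For $\tau>3s$, apply Lemma \ref{lem:gauss} on $[2s,\tau]$, and then Lemma \ref{lem:smooth} with $\beta'=2\gamma_0$ on $[s,2s]$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\psi_s=\cT_{s,t_1}\psi_{t_1}+\int_s^{t_1}\cT_{s,\tau}\cB_\tau\psi_\tau\dd\tau .
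\end{equation}
For $s\le t_1/3$ it gives
\[
a(s)\le C+C\int_s^{t_1}\Big(\frac s\tau\Big)^{\gamma_0-\gamma}\Big(1-\frac s\tau\Big)^{-1/2}\sqrt{a(\tau)e(\tau)}\,\frac{\mathrm d\tau}\tau\le C+C\sup_{[s,t_1]}\sqrt a ,
\]
where we used H\"older's inequality with exponents $4/3$ and $4$. On $[t_1/3,t_1]$ we have $a\le C$ by Step 1. Since $\sup_{[s,t_1]}a$ is finite for each $s>0$, it follows that $a\le C$ on $(0,t_1]$.

For $s\le t_1/3$, Lemma \ref{lem:smooth} on $[s,2s]$ now gives $|\psi_s|_\beta\le Cs^{-\beta/2}(s/t_1)^\gamma$, and $t_1\asymp t\wedge1$. Finally, $e\le a\le C$, so the integral of \eqref{eq:B} over $(0,t_1)$ is at most $C$. Letting $s\to0$ in \eqref{eq:duhamel} proves the last assertion.
\end{proof}

Define
\[
\Lambda_t=1+\int_0^t\ell_s^{-2}\min\{(t-s)^{\eps/2-1},(t-s)^{-2}\}\dd s .
\]
Then $\sup_t\E\Lambda_t<\infty$. Since $\ell_s\ge c$ on $[0,1]$, direct integration gives
\begin{equation}\label{eq:Lambda}
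\int_0^t\big[(s\wedge1)^{\beta/2-1}m_\beta(s,t)+m_1(s,t)^2\big]\dd s\le C\Lambda_t .
\end{equation}

\subsection{Identification of the limit and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness of $v$ were proved above. By Lemma \ref{lem:tight}, every subsequence of $(\eta^N)$ has a limit point $\eta$ in law. Property (1) of Definition \ref{def:spde} is the classical central limit theorem, and (2) follows from \eqref{eq:mom}. By \eqref{eq:mom}, the quadratic term in \eqref{eq:ito} tends to zero and the bracket tends to $2\nu\int\la v,|\nabla\psi|^2\ra\dd t$, in every $L^p$. All moments of the remaining terms are bounded, so (3) passes to the limit. Thus $\eta$ is a solution.

Now let $\eta$ be any solution, and let $\psi$ solve \eqref{eq:back}. Then $\la\eta_s,\psi_s\ra$ is a martingale on $(0,t]$. As $s\to0$, it converges in probability to $\la\eta_0,\psi_0\ra$. To see this, approximate $\psi_0$ uniformly by smooth functions, and use property (2), Proposition \ref{prop:back} and the continuity of $\eta$. Hence
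\[
\la\eta_s,\psi_s\ra=\la\eta_0,\psi_0\ra+M^\psi_s,\qquad0\le s\le t,
\]
where $M^\psi$ is a continuous martingale starting at $0$. Its bracket $2\nu\int_0^s\la v_\tau,|\nabla\psi_\tau|^2\ra\dd\tau$ is deterministic, and finite by \eqref{eq:Lambda}.

By polarization and L\'evy's theorem, finitely many such martingales, each stopped at its terminal time, are jointly Gaussian and independent of $\eta_0$. So $\eta$ is centered Gaussian. If $\psi'$ is the backward solution associated with $(t',\varphi')$, then
\[
\E^W\la\eta_t,\varphi\ra\la\eta_{t'},\varphi'\ra=\operatorname{Cov}_{v_0}(\psi_0,\psi'_0)+2\nu\int_0^{t\wedge t'}\la v_s,\nabla\psi_s\cdot\nabla\psi'_s\ra\dd s .
\]
This determines the law of $\eta$, so the whole sequence converges. Joint convergence with $W$ follows by dominated convergence.
\end{proof}

\section{Rates of convergence}\label{sec:rate}

Let $\psi^1,\dots,\psi^d$ solve \eqref{eq:back} with terminal data $\varphi_1,\dots,\varphi_d$ at time $t$. Put $Y_s^j=\la\eta^N_s,\psi^j_s\ra$ and $\bar Y_s^j=\la\eta_s,\psi_s^j\ra$. For $t'\le t$ and $\Theta\in C^3(\R^d)$ with bounded derivatives, define
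\[
\Sigma_s^{jl}=2\nu\int_s^{t'}\la v_\tau,\nabla\psi^j_\tau\cdot\nabla\psi^l_\tau\ra\dd\tau,\qquad w(s,y)=\int\Theta(y+y')\,\mathcal N(0,\Sigma_s)(\mathrm dy').
\]
Apply It\^o's formula to $w(s,Y_s)$ and to $w(s,\bar Y_s)$, using \eqref{eq:ito}. We obtain
\begin{multline}\label{eq:compare}
\E^W\Theta(Y_{t'})-\E^W\Theta(\bar Y_{t'})=\E^Ww(0,Y_0)-\E^Ww(0,\bar Y_0)\\
+\frac1{\sqrt N}\int_0^{t'}\E^W\Big[\sum_j\partial_jw(s,Y_s)\,\cQ_s^N(\psi_s^j)+\nu\sum_{j,l}\partial_{jl}w(s,Y_s)\la\eta_s^N,\nabla\psi_s^j\cdot\nabla\psi_s^l\ra\Big]\dd s .
\end{multline}
The passage to $s=0$ is justified by Proposition \ref{prop:back} and by the bounds
\begin{equation}\label{eq:errors}
\int_0^t\|\cQ_s^N(\psi^j_s)\|_{L^2}\dd s\le C\Lambda_t|\varphi_j|_\eps,\qquad\int_0^t\|\la\eta_s^N,\nabla\psi^j_s\cdot\nabla\psi^l_s\ra\|_{L^2}\dd s\le C\Lambda_t|\varphi_j|_\eps|\varphi_l|_\eps ,
\end{equation}
which follow from Corollary \ref{cor:moments} and \eqref{eq:Lambda}. The vector $Y_0$ is a normalized sum of centered i.i.d.\ vectors of length at most $C\sum_j|\varphi_j|_\eps$, and it has the same covariance as $\bar Y_0$. Lindeberg's replacement argument gives, with $C$ independent of $d$,
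\begin{equation}\label{eq:lindeberg}
|\E^Ww(0,Y_0)-\E^Ww(0,\bar Y_0)|\le\frac C{\sqrt N}\|\nabla^3w(0,\cdot)\|_\infty\Big(\sum_j|\varphi_j|_\eps\Big)^3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We begin with (2). Let $(\varphi_j)$ be the real trigonometric system, scaled so that $\|\eta\|_{H^{-\alpha}}^2=\sum_j\la\eta,\varphi_j\ra^2$. For $0<\eps<\min\{1,\alpha-2\}$ we have $\sum_j|\varphi_j|_\eps<\infty$. Apply \eqref{eq:compare}--\eqref{eq:lindeberg} with $t'=t$ to the restriction of $\Theta$ to the first $d$ coordinates. The first three derivatives of $w$ are bounded by $1$, so the error is at most $C\Lambda_t/\sqrt N$, uniformly in $d$. Let $d\to\infty$. At $t=0$ only \eqref{eq:lindeberg} is needed.

If $\sigma=0$, the left side of (2) does not depend on $W$. For a large $R$ independent of $t$, the event $\{C(W)\le R,\ \Lambda_t\le R\}$ has positive probability. This gives the bound $R^2/\sqrt N$.

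For (1), take $d=1$ and let the constants depend on $t$ and $\varphi$. Write $d_K$ for the Kolmogorov distance under $\PP^W$. Since $v_t>0$ and $\varphi$ is not constant, there is $\tau\in(0,t/4)$ such that $\la v_s,|\nabla\psi_s|^2\ra\ge c$ on $[t-2\tau,t]$. For $t'\in[t-\tau,t]$, the Gaussian variable $\bar Y_{t'}$ then has variance at least $c$. With an independent standard normal $Z$, the classical smoothing inequality gives
\[
d_K(Y_{t'},\bar Y_{t'})\le2d_K\big(Y_{t'}+N^{-1/2}Z,\ \bar Y_{t'}+N^{-1/2}Z\big)+CN^{-1/2}.
\]
We therefore take $\Theta(y)=\PP(y+N^{-1/2}Z\le a)$. Then $|\partial_y^jw|\le C\varsigma_s^{-j}$ for $j\le3$, uniformly in $a$, where
\[
\varsigma_s^2=N^{-1}+\Sigma_s\ge c(N^{-1}+t'-s).
\]
By \eqref{eq:errors} and \eqref{eq:lindeberg}, the initial term and the times $s\le t-2\tau$ contribute $O(N^{-1/2})$ to \eqref{eq:compare}. On $[t-2\tau,t']$ the function $\psi$ is bounded in $C^2$, so \eqref{eq:mom} applies, and $\int\varsigma_s^{-1}\dd s\le C$. Hence
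\begin{equation}\label{eq:BE}
d_K(Y_{t'},\bar Y_{t'})\le\frac C{\sqrt N}\Big(1+\sup_a\int_{t-2\tau}^{t'}\|\partial_y^2w(s,Y_s)\|_{L^2}\dd s\Big).
\end{equation}
The bound $|\partial_y^2w|\le C\varsigma_s^{-2}$ gives $d_K(Y_{t'},\bar Y_{t'})\le CN^{-1/2}\log N$ for all $t'\in[t-\tau,t]$.

To remove the logarithm, take $t'=t$. The function $y\mapsto(\partial^2_yw(s,y))^2$ has integral $C\varsigma_s^{-3}$ and total variation $C\varsigma_s^{-4}$. For $s\in[t-\tau,t]$, comparing $Y_s$ with $\bar Y_s$ by the bound just proved gives
\[
\E^W(\partial_y^2w(s,Y_s))^2\le C\varsigma_s^{-3}+C\varsigma_s^{-4}N^{-1/2}\log N .
\]
For $s\le t-\tau$ the integrand in \eqref{eq:BE} is bounded. The integral is therefore at most $C+CN^{-1/4}(\log N)^{3/2}\le C$, which proves (1).
\end{proof}

\end{document}
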